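# A Simple and Asymptotically Optimal Test for Non-Gaussian Features in CMBR Measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose a statistic $S$ for detecting localized non-gaussian features in a correlated gaussian background. It takes $O(N\log N)$ operations on $N$ pixels. For a large homogeneous map of known spectrum, we prove that $S$ reproduces the full many-feature log likelihood ratio. Its power therefore approaches that of the best of all tests, at every significance level. This holds from a single bright feature up to populations so dense that many features overlap in each pixel. Earlier optimality results covered a restricted family of statistics, isolated features, independent pixels, or only the leading order of the detection threshold. We also derive a ceiling on the power of every test, valid at any $N$ and for any mask, noise or feature shape, which depends on gaussian skies alone.

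*subject headings:* cosmic microwave background radiation, cosmology, statistical methods

## 1. Introduction

The Cosmic Microwave Background Radiation (CMBR) is gaussian to high accuracy, but many theories would add localized features to it. Examples are the steps and spots left by defects, and the hot spots left by heavy particles produced during inflation. Some models predict a few bright features and others a great many faint ones. One would like a single test that is best in all these cases.

Graham, Turok, Lubin & Schuster (1993, hereafter GTLS) proposed smoothing a scan, cubing it, and searching the result in sliding windows. They found their filter to be nearly optimal within a three-parameter family of three-point functions. The best three-point statistic for a given signal is now known (Komatsu, Spergel & Wandelt 2005), and Babich (2005) argued that it loses nothing when the non-gaussianity is perturbatively weak. Münchmeyer & Smith (2019) summed the $n$-point estimators of all orders. Their statistic is the likelihood ratio for one feature, and they note that this likelihood is not correct when features overlap. A recent search (Jense *et al.* 2026) uses the power spectrum for common features and a matched filter for rare ones, and describes the optimal many-feature statistic as computationally intractable.

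The sharpest theorems come from statistics. For sparse signals in independent pixels, Ingster (1997) found the detection threshold and the limiting likelihood ratio. Higher criticism reaches that threshold to leading order in $\log N$ (Donoho & Jin 2004) and has been applied to the CMBR (Jin *et al.* 2005). Hall & Jin (2010) extended this leading-order result to correlated noise, for fewer than $\sqrt N$ features. Reaching the threshold is weaker than having the best power: in the models studied by Ditzhaus & Janssen (2018), higher criticism is powerless at the threshold itself. For dense features in independent pixels, Carpentier, Duval & Mariucci (2021) bounded the distance to the nearest gaussian model up to constants.

Products of likelihoods over short segments are used in gravitational wave searches (Drasco & Flanagan 2003; Smith & Thrane 2018). Boybeyi, Mandic & Romano (2026) give the segment likelihood including overlapping events. Our statistic combines this segment structure with the estimator of Münchmeyer & Smith.

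What we add are three theorems. Theorem 1 bounds the power of every test at finite $N$. Theorem 2, the main result, shows that our statistic attains the best possible power with correlated noise, overlapping features and a general distribution of amplitudes. Theorem 3 shows that one number determines whether a population can be detected.

These results are analytic. We analyse no data and report no simulations. Theorems 2 and 3 concern large maps, and for a scan as short as that of GTLS only Theorem 1 is informative.

## 2. Choosing Statistics

### 2.1 Null and Bumpy Models

The data form a vector $x$ of $N$ pixel values. In the bumpy model $P_1$,

$$x=z+\sum_i h_i-\int h\,\nu(dh). \tag{2.1}$$

The background $z$ is gaussian, with zero mean and covariance $B>0$. The features $h_i\in\mathbb R^N$ form an independent Poisson process, whose intensity $\nu$ is finite and has finite second moments. The total covariance is $C=B+\int hh^T\nu(dh)$.

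The null model $P_0$ is gaussian, with zero mean and the *same* covariance $C$. A detection must therefore rest on non-gaussianity and not on excess power.

A test is a function $0\le\chi(x)\le1$, the probability of rejecting $P_0$. Its size is $\alpha=E_0\chi$ and its power is $\beta=E_1\chi$. We write $\|P-Q\|$ for the integral of the absolute difference of two densities.

Except in Section 3 we take the experiment to be homogeneous. The pixels form a periodic cubic grid in $D$ dimensions, and $C$ is translation invariant. We multiply the data by $C^{-1/2}$, so that $P_0$ is unit white noise. A feature centred on pixel $j$ is then $a\,u_j$, where $u_j$ is a translate of a unit vector $u$ and $a$ is the signed signal-to-noise ratio. Let $m(da)$ be the mean number of features per pixel with amplitude in $da$, and put

$$\psi_j=u_j\cdot x,\qquad \rho(j)=u_0\cdot u_j,\qquad R_n=\sum_j\rho(j)^n,\qquad m_n=\int a^n\,dm .$$

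Thus $\psi_j$ is the usual matched filter output, with unit variance and correlation function $\rho$.

### 2.2 The Statistic

The $n$-point statistic matched to these features is $\sum_j m_n{\rm He}_n(\psi_j)/n!$, where ${\rm He}_n$ is a Hermite polynomial. The case $n=3$ is a filtered skewness like that of GTLS. The sum over $n\ge1$ is the estimator of Münchmeyer & Smith. We change that sum in two ways.

First, we omit $n=1$ and $n=2$, since the two models agree at those orders. With $e_a(\psi)=e^{a\psi-a^2/2}$, define

$$r_a(\psi)=e_a(\psi)-1-a\psi-\tfrac12a^2(\psi^2-1),\qquad f(\psi)=\int r_a(\psi)\,dm=\sum_{n\ge3}\frac{m_n}{n!}{\rm He}_n(\psi). \tag{2.2}$$

Second, we divide the map into disjoint cubic windows $W$ of side $\ell$, each containing $b=\ell^D$ pixels. We set $u$ to zero outside the cube of half-side $w$ and rescale it to a unit vector $u'$. Let $W^\circ$ be the set of positions $j$ for which that cube, centred on $j$, lies in $W$. Our statistic is

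$$S=\sum_W\log q_W,\qquad q_W=\max\left(\tfrac12,\,1+F_W\right),\qquad F_W=\sum_{j\in W^\circ}f(u'_j\cdot x). \tag{2.3}$$

Once $f$ is tabulated, it requires a few Fourier transforms and one pass through the map.

Two small numbers describe what has been discarded. One is $\epsilon=\|u-u'\|_1$, where $\|u\|_1=\sum_i|u(i)|$. The other is the fraction $\omega$ of positions that lie in no $W^\circ$, which is $O(w/\ell+\ell N^{-1/D})$.

## 3. A Ceiling on Every Test

In this section $B$ and $\nu$ are arbitrary. Choose any covariance $B_0$ with $0<B_0\le B$, and let $z$ be gaussian with covariance $B_0$ and density $\gamma$. For each feature put $a_h=(h^TB_0^{-1}h)^{1/2}$ and $\psi_h=h^TB_0^{-1}z/a_h$. Define

$$F(z)=\int r_{a_h}(\psi_h)\,\nu(dh),\qquad U(s)=\max\{E[F\chi]:\ 0\le\chi\le1,\ E\chi=s\}.$$

The variable $F$ has zero mean, and $U(s)$ is the contribution to that mean from the top fraction $s$ of its values.

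**Theorem 1.** *(i) Every test with $0<\alpha<\beta$ satisfies*

$$\int_\alpha^\beta\frac{ds}{U(s)}\le1 . \tag{3.1}$$

*In particular $\beta-\alpha\le\frac12E|F|$.*

*(ii) Let $P'$ be a second bumpy model with intensity $\nu'$, the same total covariance $C$, and background covariance at least $B_0$. If $F'$ is formed from $\nu'$, then $\|P_1-P'\|\le E|F-F'|$.*

*Proof.* For $0\le t\le1$, let $p_t$ be the density of the model with intensity $t\nu$ and total covariance $C$. Then $p_0$ and $p_1$ are the null and bumpy densities. The Fourier transform of $p_t$ is

$$\exp\left\{-\tfrac12\xi^TC\xi+t\int\left[e^{i\xi\cdot h}-1-i\xi\cdot h+\tfrac12(\xi\cdot h)^2\right]\nu(dh)\right\}.$$

Hence $\partial_tp_t=Ap_t$, where

$$Ap(x)=\int\left[p(x-h)-p(x)+h\cdot\nabla p(x)-\tfrac12(h\cdot\nabla)^2p(x)\right]\nu(dh). \tag{3.2}$$

The operator $A$ commutes with convolution, and direct differentiation gives $A\gamma=F\gamma$.

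Every $p_t$ has background covariance at least $B_0$, so $p_t=\gamma*\pi_t$ for some probability measure $\pi_t$. Therefore

$$\partial_tp_t=(F\gamma)*\pi_t . \tag{3.3}$$

This holds in integrated form in $L^1$, since both sides have the same Fourier transform.

For a test $\chi$, put $\beta(t)=\int\chi p_t$ and $\chi_t(z)=\int\chi(z+y)\,\pi_t(dy)$. Then $0\le\chi_t\le1$ and $E\chi_t=\beta(t)$. By (3.3),

$$\beta'(t)=E[F\chi_t]\le U(\beta(t)).$$

If $F\equiv0$, then $\beta=\alpha$. Otherwise $U$ is continuous and positive on $(0,1)$, and dividing by it and integrating gives (3.1). The last claim of (i) follows from $U\le\frac12E|F|$.

For (ii), use the intensity $(1-t)\nu'+t\nu$. The right side of (3.3) becomes $((F-F')\gamma)*\pi_t$, whose $L^1$ norm is at most $E|F-F'|$. ∎

The interpolation is in the manner of Trotter (1959), and derivatives with respect to a Poisson intensity are treated by Last (2014). Related flows of power curves occur in differential privacy (Dong, Roth & Su 2022).

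The theorem needs only the distribution of a one-feature statistic on gaussian skies, however heavily the features overlap. Let $d^2=EF^2$. Since $U(s)\le d\sqrt{s(1-s)}$, we always have $\arcsin\sqrt\beta-\arcsin\sqrt\alpha\le d/2$. If $F$ is treated in its gaussian limit, (3.1) takes the form

$$\beta\le\Phi\left(\Phi^{-1}(\alpha)+d\right), \tag{3.4}$$

where $\Phi$ is the normal distribution function.

The same proof compares $z+\sum h_i$ with the background $z$ alone, if $r_a$ is replaced by $e_a-1$. With $K$ features expected, $F\ge-K$ then gives $1-\beta\ge(1-\alpha)e^{-K}$. This is exact in the limit of features too bright to be missed.

## 4. Optimal Statistics

We now compare $S$ with all other tests. From here on, $E$ is a gaussian average and $\psi$ is a unit normal variable.

Let $H(t)=t^2$ for $|t|\le1$ and $H(t)=2|t|-1$ otherwise. This function is convex and is superadditive on $t\ge0$. It satisfies $|H'(t)|\le2\min(1,|t|)$ and $H(s+t)\le2H(s)+2H(t)$.

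We measure the *strength* of a population by

$$\Lambda=N\left[M^2+E\,H(g(\psi))\right], \tag{4.1}$$

where

$$M=\left|\int_{|a|\le1}a^3\,dm\right|+\int\min(a^2,a^4)\,dm,\qquad g=\int_{|a|>1}e_a\,dm .$$

Fix constants $c_0$ and $\Lambda_0$. We allow $u$ and $m$ to vary with $N$ in any way, subject to

$$\|u\|_1\le c_0,\quad |a|\le\log N,\quad m_2\le(\log N)^{-2},\quad \Lambda\le\Lambda_0,\quad \epsilon\le\tfrac12,\quad b\le N^{1/30}. \tag{4.2}$$

The third condition says that the features supply a small part of the total power. There is no bound on their number. We take $N$ large, and $\lesssim$ hides constants depending only on $D$, $c_0$ and $\Lambda_0$.

**Theorem 2.** *Under (4.2),*

$$\delta\equiv\|P_1-e^SP_0\|\lesssim\sqrt\omega+\epsilon\log N+\sqrt b\,N^{-1/56}.$$

*For every $\alpha$, the test of size $\alpha$ that rejects for large $S$ has power within $\delta$ of the most powerful test of that size.*

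Suppose $\sum_{|i|>w}|u(i)|$ falls as any power of $w$. Taking $b$ of order $N^{1/30}$ and $w$ of order $\sqrt\ell$ then makes $\delta$ fall as a power of $N$, uniformly over populations.

The next theorem shows that bounded $\Lambda$ covers the rise of the power from $\alpha$ to one.

**Theorem 3.** *Assume (4.2).*

*(i) Every test has $\beta-\alpha\lesssim\sqrt\Lambda$.*

*(ii) Suppose also that $R_3\ge c_1>0$ and $\omega+\epsilon\log N\to0$. Then the test $S>0$ has $\alpha+(1-\beta)\le2e^{-c\Lambda}+o(1)$, where $c>0$ depends only on $c_1$.*

The proof of Theorem 2 has three steps. We estimate $f$ at one pixel, use Theorem 1 to make the windows independent, and then expand the likelihood within one window.

We use one standard inequality (Gebelein 1941; Kolmogorov & Rozanov 1960). If two standard normal vectors are jointly gaussian, the correlation between any square-integrable functions of them is at most the operator norm of their cross-covariance matrix.

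### 4.1 One Pixel

For $1\le\theta\le2$, let $f_\theta$ and $g_\theta$ be $f$ and $g$ with $r_a$ and $e_a$ replaced by $r_{\theta a}$ and $e_{\theta a}$. Put

$$k_\theta=f_\theta-g_\theta=\int_{|a|\le1}r_{\theta a}\,dm-\int_{|a|>1}\left[1+\theta a\psi+\tfrac12\theta^2a^2(\psi^2-1)\right]dm .$$

The $n$th Hermite coefficient of $k_\theta$ is at most $2^nM/n!$ in size, and $\|{\rm He}_n\|_4\le3^{n/2}\sqrt{n!}$. Hence

$$\|k_\theta\|_4+\|k_\theta'\|_2+Eg_\theta\lesssim M\lesssim N^{-1/2}. \tag{4.3}$$

Applying $e^y\ge1+y+y^2/2+y^3/6$ to $e_a$ for $|a|\le1$ gives the pointwise bound

$$-k_1(\psi)\lesssim M(1+|\psi|^3). \tag{4.4}$$

Call a feature *bright* if $|a|>a_*$, where $a_*^2=\frac17\log N$. Let $\lambda$ be the mean number of bright features per pixel. Write $g_\theta=g_\theta^<+g_\theta^>$, with $g_\theta^>$ their contribution.

Multiplying the gaussian density by $e_a$ shifts $\psi$ by $a$. So the event $\mathcal E=\{|\psi|>a_*\}$, whose probability is at most $2N^{-1/14}$, satisfies $E[g;\mathcal E]\ge\lambda/2$. Separating $g>1$ from $g\le1$, we obtain

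$$\lambda/2\le EH(g)+\left[{\rm Prob}(\mathcal E)\,EH(g)\right]^{1/2}\lesssim N^{-1/2-1/28}. \tag{4.5}$$

For the other features, $\|e_a\|_p=e^{(p-1)a^2/2}$ gives

$$\|k_{\sqrt2}+g^<_{\sqrt2}\|_2\lesssim MN^{1/7},\qquad \|k_1+g_1^<\|_4\lesssim MN^{3/14}. \tag{4.6}$$

### 4.2 Separating the Windows

Let $P'$ be the model that keeps only features centred in some $W^\circ$ and gives them the profile $u'$. Its background is adjusted so that the total covariance is still the identity $I$. Each feature now lies inside one window, and the background covariance is block diagonal. The windows are therefore independent under $P'$, and any leftover pixels are white noise.

In both $P_1$ and $P'$ the covariance of the features has norm at most $\sigma=(c_0+1)^2m_2\lesssim(\log N)^{-2}$. We apply Theorem 1 with $B_0=(1-\sigma)I$. In this subsection $\theta=(1-\sigma)^{-1/2}\le1+\sigma$. With $y$ denoting white noise and $J$ the set of dropped positions,

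$$\|P_1-P'\|\le E\Big|\sum_{j\in J}f_\theta(u_j\cdot y)\Big|+E\Big|\sum_{j\notin J}\left[f_\theta(u_j\cdot y)-f_\theta(u'_j\cdot y)\right]\Big| . \tag{4.7}$$

We first split $f_\theta$. For $|\psi|\le3\log N$ we have $e_{\theta a}/e_a\le\exp(3\sigma\log^2N)\lesssim1$, so $g_\theta\lesssim g$ there. Since $\theta|a|\le2\log N$, the region $|\psi|>3\log N$ contributes at most $M\,{\rm Prob}(|\psi|>\log N)\lesssim M/N$ to $Eg_\theta$. Put

$$\varphi_1=k_\theta+g_\theta\,1\{|\psi|\le3\log N,\ g\le1\},\qquad \varphi_2=f_\theta-\varphi_1 .$$

Then

$$E\varphi_1^2\lesssim\Lambda/N,\qquad E|\varphi_2|\lesssim\sqrt\Lambda/N .$$

Because $|g_\theta'|\le2g_\theta\log N$, the derivative $f_\theta'$ has a split $\tilde\varphi_1+\tilde\varphi_2$ of the same kind. Its parts satisfy $E\tilde\varphi_1^2\lesssim\log^2N/N$ and $E|\tilde\varphi_2|\lesssim\log N/N$.

*Dropped positions.* Since $Ef_\theta=0$, we may centre $\varphi_1$ and $\varphi_2$ separately. We have $\sum_j|\rho(j)|\le c_0^2$, so Gebelein's inequality bounds the variance of the sum of the $\varphi_1$ terms by $c_0^2|J|E\varphi_1^2$. The triangle inequality handles the $\varphi_2$ terms. For any set $J$, this gives

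$$E\Big|\sum_{j\in J}f_\theta(u_j\cdot y)\Big|\lesssim\left(\Lambda|J|/N\right)^{1/2}. \tag{4.8}$$

The first term of (4.7) is therefore $\lesssim\sqrt\omega$.

*Shortened filter.* Let $v(t)$ be the unit vector along $u+t(u'-u)$, for $0\le t\le1$. Then $\|v\|_1\lesssim1$, $\|\dot v\|_1\lesssim\epsilon$ and $v\cdot\dot v=0$. The $t$-derivative of $\sum_jf_\theta(v_j\cdot y)$ is

$$\sum_jf_\theta'(v_j\cdot y)\,(\dot v_j\cdot y).$$

The two factors in each term are independent. The $\tilde\varphi_2$ part thus has mean modulus $\lesssim\epsilon\log N$, and the terms of the $\tilde\varphi_1$ part have zero mean.

Apply Gebelein's inequality to the standard normal pairs $(v_j\cdot y,\ \dot v_j\cdot y/|\dot v|)$, bounding each operator norm by the sum of the moduli of the four entries. The variance of the $\tilde\varphi_1$ part is at most

$$N\,E\tilde\varphi_1^2\left(|\dot v|\,\|v\|_1+\|\dot v\|_1\right)^2\lesssim\epsilon^2\log^2N .$$

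Integrating over $t$, we conclude that

$$\|P_1-P'\|\lesssim\sqrt\omega+\epsilon\log N. \tag{4.9}$$

### 4.3 One Window

Let $A$ and $p_t$ be as in Section 3, for the features of $P'$ in one window. Let $\gamma_s$ be the gaussian density with covariance $sI$ on that window. The exact likelihood ratio of the window is $L_W=p_1/\gamma_1$. Taylor's formula in $t$ gives

$$p_1=\gamma_1+A\gamma_1+\tfrac12A^2\gamma_1+\tfrac12\int_0^1(1-t)^2A^3p_t\,dt .$$

For $\theta=s^{-1/2}$ we have $A\gamma_s=(V_\theta+G_\theta)\gamma_s$, where

$$V_\theta=\sum_{j\in W^\circ}(k_\theta+g_\theta^<)(\theta u'_j\cdot x),\qquad G_\theta=\sum_{j\in W^\circ}g_\theta^>(\theta u'_j\cdot x).$$

In particular $A\gamma_1=F_W\gamma_1$.

*Third order.* The background covariance of $p_t$ is at least $\frac34I$. So $p_t$ contains three convolution factors $\gamma_{1/4}$, and we may place one $A$ on each. By (4.3),

$$\|A^3p_t\|_1\le\|A\gamma_{1/4}\|_1^3\lesssim(bM)^3 .$$

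*Second order.* Similarly $A^2\gamma_1=(A\gamma_{1/2})*(A\gamma_{1/2})$. Take $\theta=\sqrt2$, and let $z_1,z_2$ be independent with density $\gamma_{1/2}$. Then

$$A^2\gamma_1/\gamma_1=E\left[(V_\theta+G_\theta)(z_1)\,(V_\theta+G_\theta)(z_2)\ \big|\ z_1+z_2=x\right].$$

Conditional expectation does not increase $L^1$ or $L^2$ norms. The terms containing $G_\theta$ therefore have mean modulus $\lesssim b^2M\lambda$. By (4.6), the remaining term has mean square $\lesssim(bMN^{1/7})^4$.

*The floor at one half.* We have $F_W\ge\sum_{j\in W^\circ} k_1(u_j'\cdot x)$, and $(s-\frac12)_+\le8s^4$. So (4.3) gives

$$0\le Eq_W-1=E|q_W-1-F_W|\lesssim(bM)^4\lesssim b^4N^{-2}. \tag{4.10}$$

Collecting these bounds and using (4.5), we can write $L_W-q_W=X+Y$ with

$$E|X|\lesssim b^2N^{-29/28},\qquad EY^2\lesssim b^4N^{-10/7}\le b^2N^{-29/28}.$$

Since $q_W\ge\frac12$,

$$(\sqrt{L_W}-\sqrt{q_W})^2\le2H(L_W-q_W)\le4|X|+2Y^2 .$$

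There are at most $N/b$ windows. By (4.10), normalizing every $q_W$ to unit mean changes $e^SP_0$ by $O(b^3/N)$ in norm. For two product probability measures, the squared distance $\|\cdot\|^2$ is at most four times the sum over factors of $E(\sqrt{L}-\sqrt{q})^2$. Hence

$$\|P'-e^SP_0\|\lesssim\left(bN^{-1/28}\right)^{1/2}.$$

Together with (4.9), this proves the bound on $\delta$.

Finally, let $\chi_S$ be the size $\alpha$ test based on $S$, randomized at ties, and let $\chi$ be any test of that size. The Neyman–Pearson lemma gives $E_0[(\chi-\chi_S)e^S]\le0$. Since $|\chi-\chi_S|\le1$, it follows that $E_1\chi\le E_1\chi_S+\delta$. This proves Theorem 2. ∎

### 4.4 The Range of Strengths

We now prove Theorem 3. Part (i) follows from Theorem 1(i) and (4.8), with $J$ the whole map.

For part (ii), set $\theta=1$ and write $F_W=V+G$. Let $b^\circ=|W^\circ|$, and let $\rho'$ be the correlation function of $u'$. Counting the positions within $2w$ of the edge of $W^\circ$ gives

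$$\sum_{i,j\in W^\circ}\rho'(i-j)^n=b^\circ\left[R_n+O(\omega+n\epsilon)\right]. \tag{4.11}$$

Since $G\ge0$,

$$H(V+G)\ge\tfrac12H(V)+\tfrac12H(G)-2V_-G ,$$

where $V_-=\max(-V,0)$. For $V\ge0$ this follows from superadditivity. For $V<0$ it is the average of the tangent-line bounds at $V$ and at $G$. We take the three terms in reverse order.

Each factor $e_a$ in $G$ shifts the filter outputs by at most $\log N$. So (4.4) and (4.5) give

$$E[V_-G]\lesssim b^2\lambda M\log^3N=o(b/N).$$

Superadditivity gives $EH(G)\ge b^\circ EH(g^>)$.

Next, $EH(V)\ge EV^2-EV^4$, and (4.6) gives $EV^4\lesssim b^4N^{-8/7}=o(b/N)$. Let $m_n^<$ be the moments of $m$ restricted to $|a|\le a_*$. The Hermite expansion gives

$$EV^2\ge\sum_{n\ge3}\frac{(m_n^<)^2}{n!}\sum_{i,j\in W^\circ}\rho'(i-j)^n .$$

The inner sum is a variance divided by $n!$, so it is never negative. It is at least $b^\circ$ for even $n$, and by (4.11) at least $c_1b^\circ/2$ for $n=3$.

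These terms control both $M$ and $g^<$. For the first, $M\le|m_3^<|+2m_4^<+\lambda\log^2N$. For the second, $0\le g^<(\psi)\le g^<(\psi)+g^<(-\psi)$, so $E(g^<)^2$ is at most an absolute constant times the sum of $(m_n^<)^2/n!$ over even $n\ge4$.

Using $H(g)\le2(g^<)^2+2H(g^>)$, we obtain

$$\sum_WEH(F_W)\ge c'\Lambda-o(1),$$

where $c'>0$ depends only on $c_1$. By (4.10) the same holds with $q_W-1$ in place of $F_W$.

Now $\sqrt q=1+\frac12(q-1)-\frac12(\sqrt q-1)^2$, and $(\sqrt q-1)^2$ is at least an absolute constant times $H(q-1)$. Therefore

$$E_0e^{S/2}=\prod_WE\sqrt{q_W}\le e^{-c\Lambda+o(1)} .$$

For the test $S>0$ we have $\alpha\le E_0e^{S/2}$. Theorem 2 gives $1-\beta\le E_0[e^S;S\le0]+\delta\le E_0e^{S/2}+\delta$. ∎

## 5. Comparison with Other Statistics

### 5.1 Moderate Amplitudes

Suppose that no feature is bright and that $\omega+\epsilon\log N\to0$. Put

$$d^2=\sum_{n\ge3}d_n^2,\qquad d_n^2=Nm_n^2R_n/n!\,,$$

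and suppose that $d$ converges.

Here $F_W=V$, so $\sum_WEF_W^4\to0$. The inequality $t^2\le H(t)+t^4$, with (4.3) and (4.6), gives $Ef^2\lesssim1/N$ and $Eg^2\lesssim1/N$. Since $|f'|\le|k_1'|+a_*g$, we also have $Ef'^2\lesssim\log N/N$. Equation (4.11) then yields $\sum_WEF_W^2=d^2+o(1)$.

Expanding the logarithm shows that $S-\sum_WF_W+d^2/2\to0$ in probability under $P_0$. By Lyapunov's theorem $S$ is asymptotically normal, with mean $-d^2/2$ and variance $d^2$. Theorem 2 now shows that the best possible power tends to $\Phi(\Phi^{-1}(\alpha)+d)$, the form found in (3.4), and that $S$ attains it.

Take $K$ positive features expected, of fixed amplitude $\mu$. Consider a competing statistic $T=\sum_j\varphi(\psi_j)$, with $\varphi$ a fixed polynomial or exponential, or a sum of these. The same reduction to windows makes $T$ and $S$ jointly normal in the limit. By Le Cam's third lemma (van der Vaart 1998), the power of $T$ has the same form, with $d$ replaced by

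$$d_T={\rm Cov}_0\Big(T,\sum_jf(\psi_j)\Big)\Big/\sqrt{{\rm Var}_0\,T}.$$

Because $d^2\propto N$ at fixed abundance, $d_T^2/d^2$ is the fraction of the sky area with which $S$ matches the power of $T$.

For $\varphi={\rm He}_3$ we get $d_T=d_3$. No cubic polynomial $T$ of the data has greater resolving power in the sense of GTLS. Indeed, the two models share their first two moments, so

$$E_1T-E_0T={\rm Cov}_0\Big(T,\tfrac16m_3\sum_j{\rm He}_3(\psi_j)\Big)\le d_3\sqrt{{\rm Var}_0\,T}.$$

For the Münchmeyer–Smith estimator with its linear term removed, which here only helps it, $d_T^2/d^2=d^2/(d^2+d_2^2)$. That estimator was designed for a null with the background spectrum alone. Against a gaussian sky of equal total power, its quadratic term adds only noise.

The bump used by GTLS has $u(j)\propto e^{-j^2/2}$, for which $\rho(j)=e^{-j^2/4}$ to three figures. Summing the series

$$d^2=\frac{K^2}{N}\sum_j\left[e^{\mu^2\rho(j)}-1-\mu^2\rho(j)-\tfrac12\mu^4\rho(j)^2\right]$$

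gives these limiting values of $d_T^2/d^2$:

| $\mu$ | best three-point statistic | Münchmeyer–Smith | $S$ |
|---|---|---|---|
| 1 | 0.79 | 0.26 | 1 |
| 2 | 0.31 | 0.78 | 1 |
| 3 | 0.024 | 0.99 | 1 |

If the two signs are equally likely, $d_3=0$ at every amplitude.

### 5.2 Rare and Dense Populations

Let $K=N^\kappa$. For $0<\kappa<\frac12$ the term $NM^2$ in (4.1) is negligible at threshold. Define $\psi_0$ by $g(\psi_0)=1$. Up to powers of $\log N$, $EH(g)$ equals $(K/N)^2e^{\mu^2}$ when $\psi_0>2\mu$, and $e^{-\psi_0^2/2}$ when $\mu<\psi_0<2\mu$. So $\Lambda$ is of order one at

$$\frac{\mu^2}{2\log N}\to\begin{cases}(1-\sqrt\kappa)^2,&\kappa\le\frac14,\\[2pt] \frac12-\kappa,&\frac14\le\kappa<\frac12 .\end{cases}$$

This is the boundary of Ingster and of Hall & Jin. In this range the mean and covariance contributed by the features are undetectable, so our null model is asymptotically equivalent to theirs.

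The results of Hall & Jin leave open the power *on* this boundary in correlated noise. Theorem 2 shows that $S$ has the best possible power there. Three-point functions have no resolving power on the boundary, since $d_3\lesssim N^{\kappa-1/2}\mu^3\to0$.

For $\kappa>\frac12$ the threshold is $\mu\sim N^{-(2\kappa-1)/6}$ for positive features and $\mu\sim N^{-(2\kappa-1)/8}$ for random signs. Conditions (4.2) hold for $\kappa<2$ and $\kappa<\frac32$ respectively. The theorem thus reaches populations with a growing number of features in every pixel.

## 6. Other Experiments

Single-, double- and triple-difference experiments differ only in the profile and the covariance, and hence in $u$. Whenever $u$ satisfies (4.2), the same statistic applies, with no separate choice of convolution function or exponent.

A fixed finite list of profiles can represent several widths, orientations or sub-pixel positions. One adds their contributions to $F_W$. Every estimate in Sections 4.2 and 4.3 then follows by the triangle inequality, so Theorem 2 holds with a constant depending on the length of the list.

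Unlike higher criticism, $S$ depends on the population sought. If that is unknown, one may average $e^S$ over any prior on populations satisfying (4.2). The bound of Theorem 2 survives the averaging. The result therefore approximates the Bayes factor that GTLS suggested as the preferable measure of evidence, and gives the best prior-averaged power to within the same error.

Masks, uneven noise and the curvature of the sky are covered by Theorem 1 but not by Theorem 2. We have also taken the total spectrum as known. Randomizing Fourier phases (Theiler *et al.* 1992) gives $S$ a valid significance level under any stationary gaussian spectrum on the grid, but we have not proved optimality when the spectrum is estimated.

## 7. Conclusions

We have replaced near-optimality within a family of three-point functions by asymptotic optimality among all tests. The error exponent in Theorem 2 is small and its constant is not computed, so at a given map size the performance of $S$ would have to be measured. Theorem 1 supplies a rigorous benchmark for such a measurement.

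We conclude that

i) In any experiment, the gaussian distribution of a one-feature statistic limits the power of every test for Poisson features.

ii) In a large homogeneous experiment satisfying (4.2), the windowed statistic $S$ has asymptotically the power of the full many-feature likelihood, whether the features are isolated or overlapping.

iii) In the same setting, provided $R_3$ stays away from zero, a population is undetectable when its strength $\Lambda$ is small and is reliably detected by $S$ when $\Lambda$ is large.
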